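\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathabx,a4wide,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HMt}{\widecheck{\mathit{HM}}}
\newcommand{\HMtil}{\widetilde{\mathit{HM}}}
\newcommand{\HMItil}{\widetilde{\mathit{HMI}}}
\newcommand{\Ctil}{\widetilde{C}}
\newcommand{\BN}{\widetilde{\mathrm{BN}}}
\newcommand{\q}{\hat{\mathfrak{q}}}
\newcommand{\dat}{\mathfrak{d}}

\begin{document}
\title[Bar-Natan homology and the dihedral group]{Bar-Natan homology, involutive monopoles and the infinite dihedral group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lin's theorem that the truncated Bar-Natan homology of the mirror of a link is the $E^2$-page of a spectral sequence converging to the involutive monopole Floer homology of its branched double cover. The spectral sequence is a mapping cone on Bloom's. Its first differential is determined by Bloom's together with the relation $x^2=Qx$, which comes from the cohomology of the infinite dihedral group.
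\end{abstract}

\maketitle

Ozsv\'ath and Szab\'o \cite{OS} discovered that the Floer homology of the branched double cover of a link is computed by a deformation of the Khovanov complex, and Bloom \cite{Blo} established the corresponding result in monopole Floer homology. Lin \cite{Lin} then showed that taking the conjugation symmetry of the Seiberg--Witten equations into account turns Khovanov's theory into Bar-Natan's. A Heegaard Floer analogue was later obtained by Alishahi, Truong and Zhang \cite{ATZ}, using bordered Floer homology and computer-assisted calculations.

In this paper we give a simpler proof of Lin's theorem. Let $\F=\Z/2$ and $R=\F[Q]/Q^2$. The theorem compares two $R$-modules.
\begin{itemize}
\item The reduced Bar-Natan homology $\BN^2_{*,*}(L)$ of a link \cite{BN}. One applies to the cube of resolutions the Frobenius algebra $R[x]/(x^2+Qx)$, with
\[
\Delta(1)=1\otimes x+x\otimes 1+Q\,1\otimes 1,\qquad \Delta(x)=x\otimes x,
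\]
and sets $x=0$ on the circle through a basepoint. In \cite{Lin} the elements $1,x,Q$ are called $\mathbf v_+,\mathbf v_-,u$.
\item The involutive monopole Floer homology $\HMItil_*(Y)$ of a based three-manifold, defined by Lin after the model of \cite{HM} and recalled in Section \ref{involutive}.
\end{itemize}
We write $\bar L$ for the mirror of $L$ and $\Sigma(L)$ for the double cover of $S^3$ branched along $L$.

\begin{thm}[Lin]\label{main}
Every link $L\subset S^3$ has a spectral sequence of $R$-modules with $E^2\cong\BN^2_{*,*}(\bar L)$ which converges to $\HMItil_*(\Sigma(L))$.\footnote{The arXiv version of \cite[Theorem 1]{Lin} prints $\HMtil$ for the limit. Its abstract and proof concern $\HMItil$.}
\end{thm}

The original proof first makes $\HMItil$ into a functor and proves a surgery exact triangle for it. It then computes the $E^1$-page in the Morse--Bott setting of $\mathrm{Pin}(2)$-monopole Floer homology, where the terms involving $Q$ come from a description of the moduli spaces on $S^2\times S^2$. Two observations allow us to omit all of these steps.

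The first is that a map between acyclic complexes has an acyclic cone. Convergence therefore follows from Bloom's theorem once conjugation acts on his complexes. Constructing this action is the part of Lin's argument that we keep.

The second is that the terms involving $Q$ are forced by algebra. Conjugation inverts the group $H^1(Y;\Z)$ of components of the gauge group. As a result the cohomology of $H^1(Y;\Z)\rtimes\Z/2$ acts on involutive Floer homology, and classes $x\in H_1(Y;\F)$ act with $x^2=Qx$. Each vertex of the cube becomes a free module of rank one, and each edge a module map. When a circle splits, the generator goes to $y+\varepsilon Q$, where $y$ is the homology class killed by the cobordism and $\varepsilon\in\F$. This element is annihilated by $y$, and $y^2=Qy$, so $\varepsilon=1$. That is Bar-Natan's coproduct.

Several of the ideas have precedents. Determining the edge maps through a module structure is the method of \cite[Section 6]{OS}; see also \cite{HN}. Bloom, following Donaldson, describes his $E^1$-page as the cohomology of Picard tori, and our ring is the equivariant version of that description. The equivariant cohomology of the Picard torus also appears in Baraglia's work \cite{Bar}, and Khovanov \cite{Kho} interprets deformed Frobenius algebras as equivariant cohomology rings. Exactness in an involutive theory is reduced to exactness in the ordinary one in \cite{HL}, and at the last step of Lin's proof of the triangle. From \cite{Lin} we take the definition of $\HMItil$, but no results. The Floer theory we quote, from \cite{KM,KMOS,Blo}, is all non-involutive.

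\medskip
\textit{Organization of the paper.} Section \ref{involutive} contains the definitions. The spectral sequence is constructed in Section \ref{surgery}, and its first page is identified in Section \ref{barnatan}.

\section{Involutive monopole Floer homology}\label{involutive}

We follow the conventions of \cite{KM}. Coefficients are in $\F$, and Floer complexes are summed over all spin$^c$ structures.

\medskip
\textbf{Mapping cones.} Given a complex $(C,\partial)$ and a chain map $\iota:C\to C$, define the complex of $R$-modules
\[
C^\iota=\big(C\otimes R,\ \partial+Q(1+\iota)\big),
\]
with $Q$ in degree $-1$. There is an exact sequence
\begin{equation}\label{cone}
\cdots\longrightarrow H(C)\stackrel{i}{\longrightarrow}H(C^\iota)\stackrel{\pi}{\longrightarrow}H(C)\xrightarrow{1+\iota_*}H(C)\longrightarrow\cdots,
\end{equation}
where $\pi$ is reduction modulo $Q$ and $i\pi$ is multiplication by $Q$. In particular $C^\iota$ is acyclic if $C$ is. Since a complex over a field is homotopy equivalent to its homology, the $R$-module $H(C^\iota)$ depends only on $H(C)$ and $\iota_*$.

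\medskip
\textbf{The definition.} Let $Y$ be a closed, connected, oriented three-manifold with a basepoint $p$. A metric and a regular perturbation determine the complex $\check C(Y)$. Remove a ball around $(1/2,p)$ from $[0,1]\times Y$, and give the new incoming end the round metric and a small regular perturbation $\q$. Counting solutions which converge on this end to the critical point of the second negative eigenvalue defines the chain map $U$. Its mapping cone is Bloom's complex $\Ctil(Y)=\Ctil(Y;\dat)$, with homology $\HMtil_*(Y)$. Here $\dat$ stands for all the choices made.

Conjugation $\jmath(B,\Psi)=(\bar B,\Psi\cdot j)$ identifies the moduli spaces for $\dat$ with those for the conjugate data $\jmath\dat$, which has the same metrics. Fix a path $\q_s$, $s\in[0,1]$, of small regular perturbations on $S^3$ from $\jmath\q$ to $\q$. One exists because regularity here means that the perturbed Dirac operator has simple spectrum, and this fails in codimension three \cite[Section 12.6]{KM}. There is then a continuation quasi-isomorphism $\Phi:\Ctil(Y;\jmath\dat)\to\Ctil(Y;\dat)$. Its diagonal entries are the continuation map of $\check C(Y)$. Its off-diagonal entry counts solutions in a one-parameter family, in which the puncture crosses the region where the perturbation changes and the perturbation on $S^3$ follows $\q_s$. One sets
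\[
\iota=\Phi\circ\jmath,\qquad \HMItil_*(Y)=H\big(\Ctil(Y)^\iota\big).
\]
For a pair of distinct conjugate spin$^c$ structures, Lin chooses conjugate data on the two summands and omits $\Phi$. This gives the same $\iota_*$, hence the same $R$-module.

\section{The spectral sequence}\label{surgery}

Fix a based diagram $D$ of $\bar L$ with $l$ crossings. For $I\in\{0,1,\infty\}^l$, let $D_I$ be obtained by resolving the crossings as prescribed by $I$, where $\infty$ means that the crossing is kept. Let $Y_I=-\Sigma(D_I)$, so that $Y_{(\infty,\dots,\infty)}=\Sigma(L)$. These manifolds are surgeries on a single framed link, and we choose $p$ away from it. With the product order given by $0<1<\infty$, there is a $2$-handle cobordism $W_{IJ}$ whenever $I\le J$. Put
\[
K_k=\{0,1\}^k\times\{\infty\}^{l-k},\qquad
\Lambda_k=K_k\cup K_{k-1}=\{0,1\}^{k-1}\times\{0,1,\infty\}\times\{\infty\}^{l-k}.
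\]

\textbf{Bloom's complexes.} For each of these lattices $\Lambda$, Bloom \cite[Sections 4--8]{Blo} constructs a complex
\[
X(\Lambda)=\bigoplus_{I\in\Lambda}\Ctil(Y_I),\qquad \partial=\sum_{I\le J}\partial_{IJ}.
\]
The component $\partial_{II}$ is the Floer differential, and for an edge $I<J$ the component $\partial_{IJ}$ is the chain map of the $2$-handle attachment. We choose the data once for each pair $I\le J$, so that the complexes agree where the lattices overlap. His convergence theorem is the statement that
\begin{equation}\label{acyclic}
X(\Lambda_k)\text{ is acyclic for }1\le k\le l.
\end{equation}
This is proved for $\check C$ in \cite[Section 7]{Blo}, and follows for $\Ctil$ by taking the cone of $U$.

We need to recall the shape of the construction. Each vertex $a$ of the lattice gives a hypersurface $Y_a$ in the total cobordism. For $a<b$ there is a polytope $P_{ab}$ of metrics and perturbations on $W_{ab}$, and $\partial_{ab}$ counts isolated solutions in this family, using the formulas for cobordism maps. For lattices with at most one factor $\{0,1,\infty\}$ the facets of $P_{ab}$ are the following.
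\begin{enumerate}
\item[(i)] A facet $P_{ac}\times P_{cb}$ for each $a<c<b$, over which $W_{ab}$ is broken along $Y_c$.
\item[(ii)] One more facet if a coordinate passes from $0$ to $\infty$. Over it $W_{ab}$ is broken along a three-sphere bounding a copy $N$ of $\overline{\mathbb{CP}}{}^2\setminus B^4$.
\end{enumerate}
Counting the ends of one-dimensional moduli spaces gives
\begin{equation}\label{ends}
\sum_{a\le c\le b}\partial_{cb}\,\partial_{ac}=n_{ab},
\end{equation}
where $n_{ab}$ counts isolated solutions over the facet (ii), and is zero if there is no such facet.

A factor $\{0,1\}$ need not come from a $2$-handle. One may instead attach a four-ball along a three-ball away from the link. The hypersurfaces pass on either side of this ball as they would for a handle, so the polytopes are those of a link with one more component. The edges in the new direction are cylinders. Bloom uses such a \emph{cylinder factor} to compare two sets of analytic data \cite[Section 7]{Blo}. He uses a \emph{punctured} one, with a smaller ball removed, to pass from $\check C$ to $\Ctil$ \cite[Section 8]{Blo}.

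\begin{prop}\label{lift}
The complexes $X(\Lambda_k)$ admit chain maps $\iota=\sum_{I\le J}\iota_{IJ}$ which agree on overlaps, and for which $\iota_{II}$ is the map of Section \ref{involutive}. Each $\iota_{IJ}$ is $\jmath$ followed by a count of solutions in families on $W_{IJ}$, with and without a puncture.
\end{prop}

\begin{proof}
Let $\dat$ be the data defining Bloom's complexes. Conjugation identifies all the moduli spaces, so it gives isomorphisms $\jmath:X(\Lambda_k;\dat)\to X(\Lambda_k;\jmath\dat)$. We construct continuation maps in the other direction. Consider $\Lambda_k\times\{0,1\}\times\{0,1\}$, with a punctured factor followed by a cylinder factor. Use $\jmath\dat$ where the last coordinate is $0$, and $\dat$ where it is $1$.

Some care is needed on $N$. With the metric and the small regular perturbation $\mathfrak n$ used in the exact triangle, the moduli spaces on $N$ contain only reducibles. Their formal dimensions are even and are unchanged by conjugating the spin$^c$ structure, and those of dimension zero are single points (\cite[Section 5]{KMOS}, \cite[Lemma 27.4.2]{KM}). Join $\jmath\mathfrak n$ to $\mathfrak n$ by a generic path $\mathfrak n_s$ of small perturbations which are regular on the boundary sphere. As $b_1(N)=b^+(N)=0$, the moduli spaces are obtained by projectivizing kernels of complex-linear Fredholm operators. Such an operator fails to have maximal rank in real codimension at least two. So every $\mathfrak n_s$ is regular, and the description above holds for every $s$.

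Now choose the data over the remaining polytopes $P_{ab}$ by induction on dimension, making one choice for each pair $a<b$. Over facets of type (i) it has already been chosen. We require that the perturbation at the puncture be one of the $\q_s$, and that over a facet of type (ii) the perturbation on $N$ be one of the $\mathfrak n_s$. In each case $s$ is a function with values in $[0,1]$, and it extends from wherever it is already prescribed. The rest of the data extends because metrics and perturbations form convex sets, and a generic extension is regular \cite[Proposition 24.4.10]{KM}. The sphere perturbations are regular throughout, and trajectories on $S^3$ come in moduli spaces of even dimension. Thus the spheres create no new ends, and \eqref{ends} holds.

An isolated solution over a facet of type (ii) consists of a solution on the complement of $N$ and the unique point of a zero-dimensional moduli space on $N$. No spin$^c$ structure on $N$ is self-conjugate. Replacing the one on $N$ by its conjugate therefore pairs off these solutions, as in \cite{KMOS} and in \cite[Proposition 2]{Lin}, and $n_{ab}=0$.

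By \eqref{ends}, the components which change the last coordinate form a chain map $\Phi:X(\Lambda_k;\jmath\dat)\to X(\Lambda_k;\dat)$. Over a single vertex $I$ this is the construction of Section \ref{involutive}. Set $\iota=\Phi\circ\jmath$.
\end{proof}

For $I\in\{0,1\}^l$ write $M_I=\HMItil_*(Y_I)$. For an edge $I<J$, the identity
\begin{equation}\label{edge}
\partial_{JJ}\,\iota_{IJ}+\iota_{IJ}\,\partial_{II}=\iota_{JJ}\,\partial_{IJ}+\partial_{IJ}\,\iota_{II}
\end{equation}
says that $\partial_{IJ}+Q\iota_{IJ}$ is a chain map of cones. Denote the induced map by $F_{IJ}:M_I\to M_J$.

\begin{thm}\label{ss}
There is a spectral sequence of $R$-modules converging to $\HMItil_*(\Sigma(L))$, with $E^1=\bigoplus_{I\in\{0,1\}^l}M_I$ and with $d^1$ the sum of the maps $F_{IJ}$ over the edges of the cube.
\end{thm}

\begin{proof}
There are short exact sequences of complexes of $R$-modules
\[
0\longrightarrow X(K_{k-1})^\iota\longrightarrow X(\Lambda_k)^\iota\longrightarrow X(K_k)^\iota\longrightarrow0,
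\]
whose middle terms are acyclic by \eqref{cone} and \eqref{acyclic}. The connecting homomorphisms give $R$-linear isomorphisms
\[
H\big(X(K_l)^\iota\big)\cong\dots\cong H\big(X(K_0)^\iota\big)=\HMItil_*(\Sigma(L)).
\]
Filter $X(K_l)^\iota$ by the number of ones in $I$. This is a finite filtration by $R$-subcomplexes, and its first page is as stated.
\end{proof}

\section{The dihedral group and Bar-Natan's complex}\label{barnatan}

From now on $I\in\{0,1\}^l$, so $D_I$ is a union of circles and $Y_I$ is a connected sum of copies of $S^1\times S^2$. Put $A_I=H^1(Y_I;\Z)$, written multiplicatively. Let $c_0$ be the based circle. For any other circle $c$, the preimage of an arc from $c_0$ to $c$ defines a class
\[
x_c\in H_1(Y_I;\F)=\mathrm{Hom}(A_I,\F),
\]
and these classes form a basis. Set $x_{c_0}=0$, and define the graded ring
\[
S_I=R[\,x_c : c\neq c_0\,]\big/(x_c^2+Qx_c),\qquad \deg x_c=-1.
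\]
This is the module that the reduced Bar-Natan complex places at the vertex $I$.

Given an edge, we label its ends $+$ and $-$, so that two circles $c',c''$ of $D_+$ are joined into one circle $c$ of $D_-$. The edge runs from $+$ to $-$ for a merge, and from $-$ to $+$ for a split. Seen from $Y_-$, its cobordism $W$ is a $2$-handle attached along a $0$-framed unknot. Hence $H^1(W;\Z)=A_-$, and restriction embeds this group in $A_+$. The dual map sends $x_{c'}$ and $x_{c''}$ to $x_c$ and preserves the other generators. It extends to a surjection of $R$-algebras $\rho:S_+\to S_-$. Let $y=x_{c'}+x_{c''}$, a nonzero element with $\rho(y)=0$ and $y^2=Qy$. Since $x_{c'}(y+Q)=x_{c'}x_{c''}$, Bar-Natan's edge maps are
\begin{equation}\label{BNmaps}
m(s)=\rho(s),\qquad \Delta(\rho(s))=s\,(y+Q)\qquad(s\in S_+).
\end{equation}

We quote the ordinary calculation from \cite[Section 9]{Blo}; see also \cite[Proposition 36.1.3]{KM}. The group $\HMtil_*(Y_I)$ is supported in the torsion spin$^c$ structure, and projects isomorphically onto $\ker U\subset\HMt_*(Y_I)$. Under the usual action of $H_1(Y_I;\F)$ it is a free $\Lambda^*H_1(Y_I;\F)$-module on one generator $\theta_I$, of top degree. The map induced by $\partial_{IJ}$ satisfies
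\begin{equation}\label{ordinary}
\theta_+\mapsto\theta_-\quad\text{for a merge},\qquad \theta_-\mapsto y\,\theta_+\quad\text{for a split}.
\end{equation}

By \eqref{cone}, the non-torsion spin$^c$ structures contribute nothing to $M_I$, and we discard them. The restriction $H^2(W;\Z)\to H^2(Y_+;\Z)$ is injective, so only one spin$^c$ structure on $W$ contributes to $F_{IJ}$. In particular the $M_I$ are $\Z$-graded and the $F_{IJ}$ are homogeneous.

\begin{lemma}\label{spin}
One can choose spin structures on all the $Y_I$ and all the edge cobordisms, compatibly with restriction to the boundary.
\end{lemma}

\begin{proof}
All of these manifolds lie in the total cobordism from $Y_{(0,\dots,0)}$ to $Y_{(1,\dots,1)}$, so it suffices to show that this is spin. It is the double cover of $[0,1]\times S^3$ branched along a surface with one saddle for each crossing. Colour the regions of $D$ like a checkerboard, and orient the edges of the projection as the boundary of the black regions. Around each crossing they point alternately in and out, so this orients every resolution and every saddle. The surface is thus oriented. As $H^2([0,1]\times S^3;\Z)=0$, it is the transverse zero set of a complex-valued function $\varphi$. The cover is then the regular level set $\{z^2-\varphi=0\}$ in $[0,1]\times S^3\times\mathbb C$, which is stably parallelizable.
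\end{proof}

Let $\Gamma_I=A_I\rtimes\langle\tau\rangle$, where $\tau^2=1$ and $\tau a\tau=a^{-1}$. Extend each $x\in\mathrm{Hom}(A_I,\F)$ to a class in $H^1(\Gamma_I;\F)=\mathrm{Hom}(\Gamma_I,\F)$ by $x(\tau)=0$. Let $w$ be the class with kernel $A_I$.

\begin{lemma}\label{dihedral}
The relation $x^2=wx$ holds in $H^2(\Gamma_I;\F)$.
\end{lemma}

\begin{proof}
Lifting $x$ to a homomorphism $A_I\to\Z=\langle t\rangle$, we see that $x$ and $w$ are pulled back from the infinite dihedral group
\[
\langle t\rangle\rtimes\langle\tau\rangle=\langle\tau\rangle*\langle t\tau\rangle.
\]
There $x$ vanishes on the first free factor and $x+w$ on the second. A class of positive degree on a free product is zero if it restricts to zero on both factors. Hence $x(x+w)=0$.
\end{proof}

\begin{prop}\label{module}
Each $M_I$ is a graded $S_I$-module, in such a way that:
\begin{enumerate}
\item $\pi:M_I\to\HMtil_*(Y_I)$ carries the action of $x_c$ to the usual one;
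\item each $F_{IJ}$ is $S_+$-linear, where $S_+$ acts on $M_-$ through $\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
We lift the cones to complexes of free $\F[\Gamma_I]$-modules, and let group cohomology act.

\smallskip
\emph{Lifting to the covers.} The spin structure of Lemma \ref{spin} makes $\jmath$ a self-map of the blown-up configuration space of $Y_I$. Divide this space by the identity component of the gauge group only. The result is a covering $\widetilde{\mathcal B}_I$ of $\mathcal B^\sigma(Y_I)$ with deck group $A_I$. For a gauge transformation $u$ we have $\jmath u=u^{-1}\jmath$. So $\jmath$ descends to $\widetilde{\mathcal B}_I$, and it is \emph{antilinear}: $\jmath a=a^{-1}\jmath$ for $a\in A_I$. Lifting the generators and the solutions to this cover gives a complex $C_I$ of free $\F[A_I]$-modules with coinvariants $\Ctil(Y_I)$, and an antilinear chain map lifting $\iota_{II}$.

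For an edge, consider the two complexes $\F[A_+]\otimes_{A_I}C_I$ and $\F[A_+]\otimes_{A_J}C_J$, and extend $\jmath$ to them antilinearly. After a choice of gauge, a solution on $W$ has limits $\alpha\in\widetilde{\mathcal B}_I$ and $\beta\in\widetilde{\mathcal B}_J$. A change of gauge multiplies both by the same element of $H^1(W;\Z)=A_-$. The $A_+$-linear rule
\[
a\otimes\alpha\longmapsto a\otimes\beta
\]
therefore depends only on the gauge equivalence class of the solution. A puncture does not change $H^1(W;\Z)$, so the same applies in its presence. The rule is locally constant on moduli spaces and compatible with concatenation. In other words it is a morphism of local systems \cite[Sections 22.6 and 23.3]{KM}, and the identities obtained by counting ends hold for the lifted maps.

The spin structure on $W$ restricts to the chosen ones on its ends. Hence the conjugate of a solution with limits $\alpha,\beta$ has limits $\jmath\alpha,\jmath\beta$, and $\jmath$ intertwines the lifted maps for $\dat$ with those for $\jmath\dat$. We conclude that $\partial_{IJ}$ has a linear lift, that $\iota_{IJ}$ has an antilinear lift, and that the lifts satisfy \eqref{edge}.

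\smallskip
\emph{Extending scalars.} Let $\Gamma=A\rtimes\langle\tau\rangle$ be one of our groups. A linear or antilinear map $\phi$ of $\F[A]$-modules induces a $\Gamma$-linear map on applying $\F[\Gamma]\otimes_A-$, by the respective formulas
\[
g\otimes z\mapsto g\otimes\phi(z),\qquad g\otimes z\mapsto g\tau\otimes\phi(z).
\]
This respects composition, and does not change the induced map on coinvariants. We thus obtain a complex of free $\F[\Gamma_I]$-modules
\[
G_I=\big(\F[\Gamma_I]\otimes_{A_I}C_I\big)^\iota
\]
with coinvariants $\Ctil(Y_I)^\iota$. For an edge, $\partial_{IJ}+Q\iota_{IJ}$ lifts to a $\Gamma_+$-linear chain map, in the direction of the edge, between $G_+$ and $\F[\Gamma_+]\otimes_{\Gamma_-}G_-$.

\smallskip
\emph{The action.} If $G$ is a complex of free $\F[\Gamma]$-modules, the commutative ring $H^*(\Gamma;\F)$ acts on $H(\F\otimes_\Gamma G)$ by cap product \cite[Chapter V]{Bro}. A nonzero class $v$ of degree one acts as the connecting homomorphism obtained by tensoring $G$ with
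\[
0\longrightarrow\F\longrightarrow\F[\Gamma/\ker v]\longrightarrow\F\longrightarrow0.
\]
The action commutes with $\Gamma$-linear chain maps. If $G$ is induced from a subgroup, the action factors through restriction to that subgroup.

We claim that $w$ acts on $M_I$ as $Q$. The complex $\F[\Gamma_I/A_I]\otimes_{\Gamma_I}G_I$ is $\F[\langle\tau\rangle]\otimes\Ctil(Y_I)\otimes R$, with differential $\partial+Q(1+\tau\iota)$. Let $z=z_0+Qz_1$ be a cycle in $\Ctil(Y_I)^\iota$, so that $\partial z_0=0$ and $\partial z_1=(1+\iota)z_0$. The boundary of $1\otimes z$ is $(1+\tau)\otimes Q\iota z_0$. Therefore
\[
w[z]=[Q\iota z_0]=[Qz_0]=Q[z].
\]
By Lemma \ref{dihedral}, the classes $x_c$ now make $M_I$ an $S_I$-module. Restriction from $\Gamma_+$ to $\Gamma_-$ preserves $w$ and agrees with $\rho$ on the $x_c$, which proves (2).

For (1), the projections $\Ctil(Y_I)^\iota\to\Ctil(Y_I)\to\check C(Y_I)$ lift to $\Gamma_I$-linear chain maps. The lifts of the last two complexes are induced from $A_I$. So $x_c$ acts on $\HMt_*(Y_I)$ by the connecting homomorphism of the double cover of $\mathcal B^\sigma(Y_I)$ defined by $x_c$. That map counts trajectories weighted by a cocycle representing $x_c\in H^1(\mathcal B^\sigma(Y_I);\F)$, and this is the usual action \cite[Section 25.3]{KM}.
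\end{proof}

\begin{lemma}\label{free}
There is a unique homogeneous $e_I\in M_I$ with $\pi(e_I)=\theta_I$, and $M_I$ is the free $S_I$-module generated by $e_I$.
\end{lemma}

\begin{proof}
The automorphism $\iota_*$ preserves degree, so it fixes $\theta_I$, the only nonzero element of top degree. By \eqref{cone}, $\theta_I$ has a homogeneous lift $e_I$. It is unique because $\ker\pi=\operatorname{im}i$ lies in lower degrees. As $\mu$ ranges over the square-free monomials in the $x_c$, the elements $\pi(\mu e_I)=\mu\theta_I$ form a basis of $\HMtil_*(Y_I)$. So $\pi$ is onto and $i$ is injective. It follows that the elements $\mu e_I$ and $Q\mu e_I=i(\mu\theta_I)$ form a basis of $M_I$ over $\F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Identify $S_I$ with $M_I$ by $s\mapsto se_I$. In view of Theorem \ref{ss}, it suffices to check that each edge map $F$ is given by \eqref{BNmaps}. We know that $F$ is homogeneous and $S_+$-linear, and that $\pi$ carries it to the map in \eqref{ordinary}.

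For a merge, $F(e_+)$ is a homogeneous lift of $\theta_-$, so it equals $e_-$. Hence $F(se_+)=\rho(s)e_-$.

For a split, $F(e_-)$ is a homogeneous lift of $y\theta_+$, so it equals $(y+\varepsilon Q)e_+$ for some $\varepsilon\in\F$. Since $\rho(y)=0$,
\[
0=F(\rho(y)e_-)=y(y+\varepsilon Q)e_+=(1+\varepsilon)\,Qy\,e_+.
\]
By Lemma \ref{free}, $Qye_+\neq0$, so $\varepsilon=1$. Hence $F(\rho(s)e_-)=s(y+Q)e_+$.

Thus $(E^1,d^1)$ is the reduced Bar-Natan complex of $D$ over $R$. Up to the usual shifts, the filtration degree is the homological grading, and the Floer degree at each vertex is half the quantum grading. As $D$ is a diagram of $\bar L$, we obtain $E^2\cong\BN^2_{*,*}(\bar L)$.
\end{proof}

\begin{remark}
Splitting a circle and merging the two halves again gives multiplication by $\rho(y+Q)=Q$. This matches Lin's formula for $S^2\times S^2$, which is an input to the proof in \cite{Lin}.
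\end{remark}

\end{document}
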